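\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem*{thmw}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Closed geodesics on $2$-orbifolds]{A short proof that compact $2$-orbifolds have infinitely many closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C22, 57R18, 37E40}

\begin{document}

\begin{abstract}
We give a short proof of Lange's theorem that a compact Riemannian $2$-orbifold has infinitely many closed geodesics. It uses neither loop space homology nor a blow-up analysis of the curve-shortening flow, and it treats the smooth $2$-sphere along with the bad orbifolds.
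\end{abstract}
\maketitle

\section{Introduction}

A closed Riemannian surface always carries infinitely many closed geodesics. On orientable surfaces of positive genus one finds them by minimizing length in free homotopy classes. The sphere was settled by Bangert \cite{Ba93} and Franks \cite{Fr92}, who built on work of Birkhoff \cite{Bi}; see also Hingston \cite{Hi}. Lange \cite{La} extended the result to orbifolds.

\begin{thmw}[Lange]
Every compact Riemannian $2$-orbifold has infinitely many geometrically distinct closed geodesics of positive length.
\end{thmw}

The essential case is that of a sphere with at most two cone points. For metrics of revolution it had been treated in \cite{BJPS}. Lange finds a simple closed geodesic between the cone points by studying tangent flows of the curve-shortening flow at these points. He then carries Bangert's proof over to the orbifold loop space of Guruprasad and Haefliger \cite{GH}, which requires orbifold versions of the iteration theories of Gromoll--Meyer \cite{GM} and Bangert--Klingenberg \cite{BK}. Today one can also start from the theorem of \cite{CHHL}, by which the geodesic flow of such an orbifold has either two or infinitely many periodic orbits. That theorem rests on embedded contact homology in addition to the work of Franks.

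The proof below needs none of this machinery. Apart from textbook material it quotes Grayson's theorem for \emph{smooth} surfaces and results of Franks on annulus maps, on which \cite{La} depends as well. Bangert's theorems are not assumed. There are three simplifications.
\begin{enumerate}
\item We open up one cone point into a short boundary geodesic. What remains is covered by a smooth disc, so the curve-shortening flow is only ever run on a manifold.
\item We work with a \emph{shortest} simple closed geodesic $c$ between the cone points. If $c$ locally minimizes length on one side, a mountain pass argument for polygons in a smooth disc finishes the proof. Otherwise every geodesic that leaves $c$ returns to it, \emph{even if $c$ has no conjugate points}.
\item In the latter case we use Birkhoff's return map on the open annulus only. Time reversal provides a periodic point, and the behaviour of the map at the boundary plays no role.
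\end{enumerate}
Together (ii) and (iii) dispose of the case of a geodesic without conjugate points that can be shortened on both sides, for which \cite{La} needs the homology of the loop space of the whole orbifold.

The division into a variational and a dynamical case is Bangert's. The reduction to spindles, the notion of a separating geodesic and the idea of lifting the flow to a cyclic cover are Lange's. Further credits are given where they apply. Like \cite{La}, we do not show that infinitely many of the geodesics avoid the singular points.

\section{Preliminaries}

\subsection{Orbifolds}\label{sub:orb}
All metrics are smooth and all orbifolds are connected. A Riemannian $2$-orbifold is modelled on quotients of Riemannian surfaces by finite isometry groups, and its geodesics are the paths that lift locally to geodesics of these surfaces. Closed geodesics are nonconstant and are counted by their images. Two of them with the same image differ only by parametrization and iteration. We write $\gamma^k$ for the $k$-th iterate of a loop $\gamma$. Loops and homotopies are piecewise smooth unless stated otherwise.

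The \emph{spindle} $S^2(p,q)$ is the sphere with cone points of orders $p\ge q\ge1$, where order $1$ means a regular point. By \cite[Thms.~2.3 and~2.5]{Sc} every compact $2$-orbifold is finitely covered by a closed orientable surface or by a spindle, and $S^2(p,q)$ is covered by $S^2(p/e,q/e)$ with $e=\gcd(p,q)$. The conclusion of the theorem descends along finite covers. On an orientable surface of positive genus, shortest loops in free homotopy classes with pairwise non-proportional homology classes are distinct closed geodesics. So it suffices to treat $S^2(p,q)$ with $p$ and $q$ coprime. This includes $S^2=S^2(1,1)$.

\begin{dfn}
A \emph{cap} is a compact Riemannian disc $D$ that is bounded by a closed geodesic and is smooth except for at most one orbifold cone point in its interior. A smooth embedded loop in the regular part of $D$ is \emph{admissible} if it encloses the cone point, in case there is one. A simple closed geodesic in the regular part of a spindle is \emph{separating} if it cuts the spindle into two caps.
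\end{dfn}

Every cap is a quotient $D=\hat D/G$ of a smooth cap by a finite cyclic group of isometries, which rotates $\hat D$ about the preimage of the cone point.

\subsection{The curve-shortening flow}
We use the following facts \cite{Gr}; see also \cite[Thm.~2.1]{DMMS} and \cite[Sec.~2.1]{CKMS}.

\begin{thm}[Grayson]\label{thm:grayson}
A smooth embedded loop on a closed oriented Riemannian surface has a unique maximal evolution under the curve-shortening flow. The evolution depends continuously on the initial loop, consists of embedded loops and does not increase length. Either the length tends to zero, or a subsequence of the loops converges in $C^2$ to a simple closed geodesic.
\end{thm}

By the maximum principle the evolving loop cannot leave an open region with smooth convex boundary. Nor can it hit a compact union of complete geodesics from which it is initially disjoint.

\begin{lem}\label{lem:flow}
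The same statements hold for admissible loops in the interior of a cap $D$. The evolving loops are admissible, and so is the limit geodesic, which may be $\partial D$.
\end{lem}
\begin{proof}
Extend $\hat D$ to a closed oriented surface. The preimage of an admissible loop is an embedded $G$-invariant loop. Its evolution stays in the interior of $\hat D$ and is $G$-invariant by uniqueness, and hence so is a limit geodesic. If $G$ is nontrivial, none of these loops passes through the fixed point, since $G$ would fix the inner normal there. So they all enclose the fixed point and project to admissible loops.
\end{proof}

\subsection{Annulus maps}
Let $A$ be an open annulus with an area form of finite total area, and let $\tau$ generate the deck group of its universal cover $\tilde A$. An open disc $U\subset\tilde A$ is \emph{free} for a homeomorphism $H$ of $\tilde A$ if it projects injectively to $A$ and $H(U)\cap U=\emptyset$.

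\begin{thm}[Franks]\label{thm:franks}
Let $B$ be an area-preserving diffeomorphism of $A$ that is isotopic to the identity.
\begin{enumerate}
\item Suppose that a lift $H$ of $B$ has free discs $U,V$ with $H^m(U)\cap \tau^j(U)\ne\emptyset$ and $H^m(V)\cap \tau^{-j}(V)\neq\emptyset$ for some $m\ge1$ and $j\in\Z$. Then $B$ has a fixed point.
\item If $B$ has a periodic point, then it has infinitely many.
\end{enumerate}
\end{thm}

For $j=0$ part (i) is Brouwer's lemma \cite[Prop.~1.3]{Fr88}. For $j\neq0$ it is the Poincar\'e--Birkhoff theorem in the form \cite[Thm.~2.1 and erratum]{Fr88}, every point being nonwandering by Poincar\'e recurrence. Part (ii) is the main result of \cite{Fr92,Fr96}.

\begin{lem}\label{lem:reversible}
Let $B$ be as in Theorem \ref{thm:franks}. Suppose that $IBI^{-1}=B^{-1}$ for a homeomorphism $I$ of $A$ that acts trivially on $\pi_1(A)$. Then $B$ has infinitely many periodic points.
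\end{lem}
\begin{proof}
Lifts $\tilde I$ and $\tilde B$ commute with $\tau$, and $\tilde I\tilde B\tilde I^{-1}=\tilde B^{-1}\tau^n$ for some $n$. The lift $H=\tilde B^2\tau^{-n}$ of $B^2$ therefore satisfies $\tilde IH\tilde I^{-1}=H^{-1}$. Suppose that $B^2$ has no fixed point. Then $H$ has a free disc $U$, and by recurrence $H^m(U)$ meets $\tau^j(U)$ for some $m\geq 1$ and some $j$. The disc $V=\tilde I(U)$ is also free, and $H^{-m}(V)$ meets $\tau^j(V)$, that is, $H^m(V)$ meets $\tau^{-j}(V)$. This contradicts part (i) for $B^2$. So $B^2$ has a fixed point and part (ii) applies.
\end{proof}

\section{Iterated geodesics on a cap}

The results of this section are essentially due to Bangert \cite[Thms.~2 and~4]{Ba80}, \cite[Thm.~1]{Ba93}; see \cite{AMMP,AS} for related arguments. We prove them directly with geodesic polygons.

\subsection{Geodesics without conjugate points}\label{sub:sides}
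Let $\gamma$ be a closed geodesic of length $\ell$ on an oriented surface. Assume that $\gamma$ is \emph{isolated}, meaning that the only closed geodesics $C^1$-close to it are its reparametrizations. Assume also that $\gamma\colon\R\to M$ has no conjugate points. We pull the metric back to the normal annulus of $\gamma$, with Fermi coordinates $(t,s)$, where $t\in\R/\ell\Z$ and $\gamma=\{s=0\}$.

By the implicit function theorem there is $\eta>0$ such that, for $|s|,|s'|\le\eta$, the points $(t,s)$ and $(t+\ell,s')$ of the universal cover are joined by a unique geodesic near $\gamma|_{[t,t+\ell]}$. It depends smoothly on its end points. By the Gauss lemma it is the shortest curve between them in a fixed neighbourhood of $\gamma|_{[t,t+\ell]}$. For $s=s'$ it projects to a geodesic loop $\lambda_z$ based at $z=(t,s)$. Let $F(z)$ be the length of $\lambda_z$, so that $F=\ell$ on $\gamma$.

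By the first variation formula $\partial_sF(z)$ vanishes only if $\lambda_z$ closes up smoothly. As $\gamma$ is isolated, for small $\eta$ this happens only when $s=0$. Hence on each of the two \emph{sides} $\{0<\pm s\le\eta\}$ either $F>\ell$ throughout, or $F<\ell$ and $\pm\partial_sF<0$ throughout. In the second case we call the side \emph{short}. The next lemma is Hedlund's cut-and-paste argument \cite{He}.

\begin{lem}\label{lem:hedlund}
Let $k\ge1$. A loop that is sufficiently $C^1$-close to $\gamma^k$ and shorter than $\gamma^k$ meets a short side.
\end{lem}
\begin{proof}
The loop is the graph of a $k$-valued function of $t$. Sorting the values by size splits it into $k$ Lipschitz loops near $\gamma$ with the same total length. One of them is shorter than $\ell$, and so $F<\ell$ at each of its points.
\end{proof}

\subsection{Mountain passes}
Let $D$ be a smooth cap. Since $\partial D$ is a geodesic, there is $\delta>0$ such that points of $D$ at distance less than $\delta$ are joined by a unique geodesic of length less than $\delta$ in $D$, which depends smoothly on them. Given $b>0$, choose an integer $n>b^2/\delta^2$ and put
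\[
E(x)=n\sum_{i\in\Z/n\Z}d(x_i,x_{i+1})^2\quad\text{for } x\in D^n,\qquad P_a=\{E<a^2\}\quad\text{for } a\le b.
\]
We regard each $x$ with $E(x)\le b^2$ as a geodesic polygon. Its length is at most $E(x)^{1/2}$. Conversely, $n$ equally spaced points on a loop of length $L$ have $E\le L^2$. So a loop shorter than $a$ determines a component of $P_a$, and this component does not change during a homotopy through such loops. For a closed geodesic $\gamma$ of length at most $b$, let $S(\gamma)\subset D^n$ be the circle of equally spaced $n$-tuples on $\gamma$.

\begin{lem}\label{lem:pass}
Let $\gamma$ be an isolated closed geodesic of length $\ell$ in the interior of $D$. There is $k_0$, independent of $b$ and $n$, such that for $k\ge k_0$ and $a=k\ell\le b$ some neighbourhood of $S(\gamma^k)$ meets at most one component of $P_a$.
\end{lem}
\begin{proof}
Fix $x^*\in S(\gamma^k)$. If one vertex is held fixed, the index and nullity of $E$ at $x^*$ are given by the Morse index theorem \cite[\S\S15--16]{Mi}.

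Suppose first that $\gamma$ has conjugate points. Then the index is at least $2$ for large $k$. So $x^*$ has a coordinate neighbourhood $B^2\times B^{2n-2}$, a product of closed balls, on which $E$ is strictly concave in the first factor. Shrink the second ball until $E<a^2$ on the connected set $\partial B^2\times B^{2n-2}$. From any point of the neighbourhood this set can be reached along a ray in the first factor on which $E$ decreases. Thus the neighbourhood meets exactly one component of $P_a$. As the whole circle lies in the closure of $P_a$, this component is locally constant as a function of $x^*$, hence constant.

Now suppose that $\gamma$ has no conjugate points. Let $U$ be a product of small convex coordinate discs about the vertices of $x^*$. Then $E$ is convex on every slice $U\cap\{x_i=\mathrm{const}\}$. Let $x\in P_a$ be sufficiently close to $x^*$. By Lemma \ref{lem:hedlund} the polygon $x$ meets a short side. Since an edge cannot leave $\gamma$ and return to it, some vertex $z=x_i$ lies on that side. The equally spaced $n$-tuple on $\lambda_z^k$ whose $i$-th point is the base point $z$ lies in $U\cap P_a$, in the same slice as $x$. By convexity, $x$ belongs to the component of $P_a$ determined by $\lambda_z^k$.

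This component depends only on the side containing $z$, so we are done unless both sides are short. In that case let $z_\pm=(0,\pm\eta)$ and $\ell'=\max F(z_\pm)<\ell$. We use Bangert's trick. Move the $k$ copies of $\lambda_{z_-}$ to $\lambda_{z_+}$ one at a time through the loops $\lambda_{(0,s)}$, and keep the copies tied together by running up and down the segment $\{t=0\}$. During this homotopy from $\lambda_{z_-}^k$ to $\lambda_{z_+}^k$ the length is at most $(k-1)\ell'+\ell+4\eta$. For large $k$ this is less than $k\ell$.
\end{proof}

We say that a cap $D$ with boundary geodesic $c$ has \emph{minimizing boundary} if, for every $k\geq1$, no loop in $D$ that is sufficiently $C^1$-close to $c^k$ is shorter than $c^k$.

\begin{prp}\label{prp:cap}
A cap with minimizing boundary contains infinitely many closed geodesics.
\end{prp}
\begin{proof}
Replacing $D$ by $\hat D$, we may assume that the cap is smooth. Suppose that it contains only finitely many closed geodesics. All of them except $c$ lie in the interior and are isolated. Choose $m$ so large that every interior closed geodesic at least as long as $c^m$ is an iterate to which Lemma \ref{lem:pass} applies. Let $b$ bound the lengths in some contraction of $c^m$. Then $S=S(c^m)$ and the set $C$ of constant polygons lie in one component of $\{E\le b^2\}$. Let $a$ be the least number for which they lie in one component $Z$ of $\{E\le a^2\}$. It exists because a decreasing intersection of compact connected sets is connected, and it is at least the length of $c^m$.

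Let $Y$ be the union of $P_a$ and the finitely many circles $S(\gamma)$ with $\gamma$ of length $a$. Each of these circles has a neighbourhood that meets at most one component of $P_a$. For the iterates of $c$ it even meets none. Let $W$ be the component of $P_a$ containing $C$, and let $W^*$ be its union with those circles that meet $\overline W$. It follows that $W^*$ is open and closed in $Y$. Moreover, $W^*$ does not contain $S$. Indeed, if $c^m$ has length $a$, then $S$ misses $\overline{P_a}$. If $c^m$ is shorter, then a path in $W$ from $C$ to $S$ would contradict the minimality of $a$.

Let $\Phi$ be Birkhoff's map, which replaces the vertices of a polygon by the midpoints of its edges. With $d_i=d(x_i,x_{i+1})$ we have
\[
E(\Phi(x))\le n\sum_i\Big(\frac{d_{i-1}+d_i}{2}\Big)^2\le E(x),
\]
and equality holds throughout only if $x$ is constant or equally spaced on a closed geodesic. So $\Phi(Z)$ is a connected subset of $Y$. It contains $\Phi(C)=C\subset W^*$ and $\Phi(S)=S\not\subset W^*$, a contradiction.
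\end{proof}

\section{Existence of a separating geodesic}

The following statement is \cite[Prop.~4.5]{La}. Our proof shares with that one the use of a sweepout and the closing observation that a geodesic cannot reverse its direction at a regular point.

\begin{prp}\label{prp:separating}
Every Riemannian spindle $S^2(p,q)$ with $p$ and $q$ coprime has a separating geodesic.
\end{prp}
\begin{proof}
A smooth sphere has a simple closed geodesic \cite{Gr}, so let $p\ge2$. Let $x$ be the cone point of order $p$. Let $y$ be the other cone point, or any other point if $q=1$. In polar coordinates on a small ball $\{r\le\rho\}$ about $x$ the metric is
\[
g=dr^2+f(r,\theta)^2d\theta^2,\qquad \theta\in\R/\tfrac{2\pi}{p}\Z,
\]
where $\partial_rf>0$ and $\partial_rf\to1$ uniformly as $r\to0$.

\smallskip
\emph{Step 1: opening the cone point.} For $0<\eps<\rho/2$ choose a smooth function $\chi\colon[0,\rho]\to(0,\rho]$ with $\chi'(0)=0$, with $0<\chi'\le1$ on $(0,\rho]$, and with $\chi(r)=r$ for $r\ge\eps$. Replace $f$ by $f_\eps(r,\theta)=f(\chi(r),\theta)$. This turns the spindle into a cap $D_\eps$ bounded by the geodesic $\{r=0\}$. The collar $N=\{0<r<\rho\}$ has convex boundary.

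Fix a smooth family $\sigma_u$, $u\in[0,1)$, of embedded loops that separate $x$ from $y$ and avoid $\{r<\rho/2\}$. We take $\sigma_0=\{r=\rho/2\}$ and let the family end with small circles shrinking to $y$. The lengths have an upper bound $\Lambda$ independent of $\eps$. Let these loops flow in $D_\eps$ according to Lemma \ref{lem:flow}, and let $\mu>0$ be the infimum of the lengths of noncontractible loops in $N$. Consider the set of those $u$ for which the evolving loop at some time is a noncontractible loop in $N$, and the set of those for which its length drops below $\mu$. Both sets are open and nonempty. They are disjoint because the flow cannot leave $N$. So some $u$ belongs to neither, and its evolution subconverges to an admissible closed geodesic $c_\eps\neq\partial D_\eps$ of length at most $\Lambda$.

If some $c_\eps$ avoids $\{r<\eps\}$, it is the desired geodesic. Suppose that none does. From now on $\eps$ tends to zero along a sequence, and we pass to subsequences freely.

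\smallskip
\emph{Step 2: arcs that come close to $x$.} Along a unit speed geodesic in $N$ the angle $\psi$ with $\partial_r$ satisfies
\begin{equation}\label{eq:angle}
\dot r=\cos\psi,\qquad f_\eps\dot\theta=\sin\psi,\qquad \dot\psi=-(\partial_rf_\eps)\,\dot\theta .
\end{equation}
Radial geodesics run into $\partial D_\eps$, so $\sin\psi\ne0$ along $c_\eps$. Hence $\theta$ is monotone and $r$ is strictly convex there. Each component of $c_\eps\cap N$ therefore lifts to graphs $r=R(\theta)$ over intervals $(\alpha,\beta)\subset\R$, with $R<\rho$ inside and $R=\rho$ at both ends. As $c_\eps$ is simple, these graphs are disjoint. By the intermediate value theorem no two of the intervals satisfy
\begin{equation}\label{eq:interlace}
\alpha<\alpha'<\beta<\beta'.
\end{equation}
Comparing an interval with its translate by $2\pi/p$ gives $\beta-\alpha\le2\pi/p$.

Call a sequence of such arcs, one on each $c_\eps$, a \emph{dive} if their minima of $r$ tend to zero. By assumption there is a dive, and we may assume that its intervals $(\alpha_\eps,\beta_\eps)$ converge to some $(\alpha,\beta)$. Outside $\{r<\eps\}$ the two halves of these arcs are $g$-geodesics that come arbitrarily close to $x$. So they converge to the radial segments $\theta=\alpha$ and $\theta=\beta$. For fixed $r_0\in(0,\rho)$ the angle $\psi$ thus changes by $\pi-o(1)$ inside $\{r\le r_0\}$, and \eqref{eq:angle} yields
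\[
\pi-o(1)\le(\beta_\eps-\alpha_\eps)\sup_{r\le r_0}\partial_rf .
\]
Letting $\eps\to0$ and then $r_0\to0$ we obtain $\pi\le\beta-\alpha\le2\pi/p$. For $p\ge3$ this is a contradiction.

\smallskip
\emph{Step 3: the case $p=2$.} Here $q=1$ and $\beta=\alpha+\pi$, so in the limit a dive enters and leaves along one and the same radial segment. All dives use the same segment, since otherwise \eqref{eq:interlace} would occur for small $\eps$. Let $\zeta$ be the unit speed $g$-geodesic that leaves $x$ along this segment. After the dive, $c_\eps$ converges to $\zeta$ for as long as $\zeta$ avoids $x$. Since $c_\eps$ is back in $\{r<\eps\}$ within time $\Lambda$, the geodesic $\zeta$ returns to $x$ at some first time $T>0$. This return produces a dive, so it takes place along the same segment. Hence $\zeta(T-t)=\zeta(t)$ for small $t$, and therefore for all $t\in(0,T)$, because $x$ is the only singular point. But then $\dot\zeta(T/2)=0$, which is absurd.
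\end{proof}

\section{Proof of the main result}

\subsection{Outline of the proof}
Let $\Orb$ be a Riemannian spindle $S^2(p,q)$ with $p$ and $q$ coprime. Throughout this section we suppose that $\Orb$ has only finitely many closed geodesics. By Proposition \ref{prp:separating} there is a \emph{shortest} separating geodesic $c$. Let $\ell$ be its length and let $D_+$ and $D_-$ be the caps it bounds. By Proposition \ref{prp:cap} neither cap has minimizing boundary. We deduce that neither cap traps a geodesic ray, so that Birkhoff's return map is defined. Lemma \ref{lem:reversible} then gives a contradiction.

\subsection{Trapped rays}
Let $D$ be one of the two caps.

\begin{lem}\label{lem:collar}
\begin{enumerate}
\item Every collar of $c$ in $D$ contains a noncontractible smooth embedded loop that is disjoint from $c$ and shorter than $c$.
\item A geodesic ray in the interior of $D$ has positive distance from $c$.
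\end{enumerate}
\end{lem}

For a geodesic with conjugate points this is contained in \cite{Ba93}. What matters here is that (ii) also holds without them.

\begin{proof}
Use Fermi coordinates $(t,s)$ along $c$ with $s\ge0$ on $D$. For (ii), suppose that a ray in the interior of $D$ comes arbitrarily close to $c$. This can only happen at late times. Whenever the ray is then very close to $c$ it is almost parallel to $c$, since otherwise it would cross $c$ just before or just after.

\smallskip
\emph{Case 1: $c$ has conjugate points.} Let $K$ be the Gauss curvature along $c$, and let $u>0$ be a first eigenfunction of $-d^2/dt^2-K$ on $\R/\ell\Z$. Its eigenvalue is negative, for otherwise $u''+Ku\le0$ and Sturm comparison would exclude conjugate points. By the second variation formula the graphs $s=\eps u(t)$ with small $\eps>0$ prove (i).

The ray contains positive graphs $s(t)$ over longer and longer intervals, with initial data $(s,s')$ tending to zero. Divide them by the norms of these data. A subsequence converges to a nontrivial solution of $v''+Kv=0$ that is nonnegative on a half-line. But by periodicity every half-line contains a pair of conjugate points, so by Sturm's separation theorem $v$ changes sign on it. This proves (ii).

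\smallskip
\emph{Case 2: $c$ has no conjugate points.} We use Section \ref{sub:sides}. Since $D$ does not have minimizing boundary, the side $\{s>0\}$ is short by Lemma \ref{lem:hedlund}. For $z$ on this side and close to $c$, the loop $\lambda_z$ is a graph shorter than $c$. So $F<\ell$ along it, and it misses $c$. Rounding its corner proves (i).

Let $h(s,s')$ be the length of the geodesic near $c$ from $(0,s)$ to $(\ell,s')$, and put $w=-\partial_1\partial_2h$. Then $w(0,0)=1/v(\ell)$, where $v$ is the Jacobi field with $v(0)=0$ and $v'(0)=1$. So near $(0,0)$ the function $w$ is positive and $\log w$ is Lipschitz.

The ray crosses the segment $\{t=0\}$ at arbitrarily small heights. By taking a crossing that is lower than all earlier ones we find two successive crossings, one period apart, at heights $s_0>s_1$ that are as small as we please. Orient $c$ in the direction of the ray. Suppose inductively that the successive heights satisfy $s_0>\dots>s_j$. Then the ray follows $c$ for another period and crosses again at a small height $s_{j+1}>0$. As it has no corner at $(0,s_j)$,
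\[
\partial_2h(s_{j-1},s_j)+\partial_1h(s_j,s_{j+1})=0.
\]
Since the side is short, $\partial_2h(s_j,s_j)+\partial_1h(s_j,s_j)=\partial_sF(0,s_j)<0$. Subtracting and applying the mean value theorem gives
\[
w(\xi,s_j)\,(s_{j-1}-s_j)<w(s_j,\xi')\,(s_j-s_{j+1})
\]
with $\xi$ between $s_{j-1}$ and $s_j$, and $\xi'$ between $s_j$ and $s_{j+1}$. Hence $s_{j+1}<s_j$ and the induction continues. Moreover, for a constant $\kappa$ independent of $j$,
\[
s_j-s_{j+1}\ge e^{-\kappa(s_{j-1}-s_{j+1})}(s_{j-1}-s_j).
\]
The exponents telescope, so $s_j-s_{j+1}\ge e^{-2\kappa s_0}(s_0-s_1)$ for all $j$. This is impossible for a positive sequence, and (ii) follows.
\end{proof}

The next proof uses the limit set of a ray as a barrier, as in \cite{Ba93,La,CKMS}. Because $c$ is shortest, one application of the flow suffices. For spheres of revolution the analogous choice of a shortest equator is made in \cite{ABHS}.

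\begin{prp}\label{prp:trap}
No geodesic ray stays in the interior of $D$.
\end{prp}
\begin{proof}
Otherwise let $\Omega$ be the set of limit points of such a ray. It is a nonempty compact union of complete geodesics, and it is disjoint from $c$ by Lemma \ref{lem:collar}(ii). By Lemma \ref{lem:collar}(i) some admissible loop shorter than $c$ encloses $\Omega$. Under the flow of Lemma \ref{lem:flow} this loop never meets $\Omega$, so it keeps enclosing $\Omega$ and its length does not tend to zero. It therefore subconverges to an admissible closed geodesic in $D$. This is a separating geodesic of $\Orb$ that is shorter than $c$, a contradiction.
\end{proof}

\subsection{The return map}
Let $A_\pm$ be the open annulus of unit vectors along $c$ that point into the interior of $D_\pm$. The differential of the Liouville form restricts to the area form $\omega=\sin\varphi\,dt\wedge d\varphi$ on $A_\pm$, where $\varphi$ is the angle with $\dot c(t)$. The total area is finite. The form $\omega$ is preserved when one passes between these annuli along the geodesic flow, and it changes sign under $v\mapsto-v$.

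By Proposition \ref{prp:trap} the geodesic with initial vector $v\in A_\pm$ returns to $c$, necessarily transversally. Let $I_\pm(v)\in A_\pm$ be minus its velocity at the first return. Then $I_\pm$ is an involution, induced by the corresponding involution $\hat I_\pm\colon\hat A_\pm\to\hat A_\pm$ for the smooth cap $\hat D_\pm$. So it is smooth and reverses $\omega$.

Furthermore, $I_\pm$ acts trivially on $\pi_1(A_\pm)$. To see this, regard $\hat I_\pm$ as a map into the unit tangent bundle of $\hat D_\pm$. It is homotopic to the inclusion of $\hat A_\pm$: follow the geodesic, and then rotate the vector by $\pi$. The inclusion is injective on $\pi_1$, because the inner normal along the boundary of a disc has degree one. Hence $\hat I_\pm$ acts trivially on $\pi_1(\hat A_\pm)$, which has finite index in $\pi_1(A_\pm)\cong\Z$.

The involution $J(v)=-I_-(-v)$ of $A_+$ also reverses $\omega$ and acts trivially on $\pi_1$. The first return map of the geodesic flow to $A_+$ is
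\[
B=J\circ I_+ .
\]
It preserves $\omega$ and acts trivially on $\pi_1(A_+)$, so it is isotopic to the identity. It also satisfies $I_+BI_+^{-1}=I_+J=B^{-1}$. By Lemma \ref{lem:reversible} it has infinitely many periodic points. Each of them is tangent to a closed geodesic of $\Orb$, and each closed geodesic has only finitely many tangent vectors in $A_+$. This contradicts our assumption. In view of Section \ref{sub:orb} the theorem is proved. \qed

\end{document}
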